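# The optimal space exponent for approximate $k$-th nearest neighbor search

Claude

*Autonomous unpublished manuscript*

**Abstract.** Har-Peled and Kumar showed that $(1+\varepsilon)$-approximate $k$-th nearest neighbor queries on $n$ points in $\mathbb R^d$ can be answered in space $O((n/k)\varepsilon^{-d}\log(1/\varepsilon))$. For every $d\ge2$ and $\eta>0$, we reduce the space to $O((n/k)\varepsilon^{-(d+1)/2-\eta})$, and we prove that the exponent $(d+1)/2$ is optimal. The upper bound is one end of a space–time tradeoff, which also lowers the space at the original logarithmic query time.

## 1. Introduction

Fix $d\ge2$. For a set $P$ of $n$ points in $\mathbb R^d$, let $r_k(q)$ be the distance from $q$ to its $k$-th nearest point of $P$. A *$(1+\varepsilon,k)$-ANN query* asks for $p\in P$ with
$$\big||p-q|-r_k(q)\big|\le\varepsilon\, r_k(q).$$
The parameters $k$ and $\varepsilon\le1/2$ are given in advance. No error in the rank $k$ is allowed, and the structure has no access to $P$ beyond what it stores. For upper bounds we follow [HK]: $k$ divides $n$, and we use a real RAM with the usual quadtree operations.

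### Previous results

The main theorem of Har-Peled and Kumar [HK, Theorem 4.9] gives space $O(\frac nk\varepsilon^{-d}\log\frac1\varepsilon)$ and query time $O(\log\frac n{k\varepsilon})$. They leave open the optimal dependence on $\varepsilon$ and the existence of space–time tradeoffs. They later extended their approach to disjoint balls [HK2].

With space $O(n)$, the query time $O(\log n+\varepsilon^{1-d})$ is possible [HK, Theorem 6.3]. The tradeoffs of Arya, Malamatos and Mount [AMM] use $\Omega(n)$ space. For $k=1$, Arya, da Fonseca and Mount [AFM] obtain space $O(n\varepsilon^{-d/2})$ with logarithmic query time. For general $k$, I know of no improvement to the sublinear space bound of [HK], even with unrestricted query time.

### New results

Implied constants depend on $d$ and on an arbitrary fixed $\eta>0$.

**Theorem 1.** For every $1\le T\le1/\varepsilon$ there is a structure for $(1+\varepsilon,k)$-ANN queries with
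$$\text{space }\ O\Big(\frac nk\cdot\frac{\varepsilon^{-d}\log(1/\varepsilon)}{T^{(d-1)/2-\eta}}\Big),\qquad \text{query time }\ O\Big(\log\frac n{k\varepsilon}+T^{\frac{d^2-1}{2d}+\eta}\Big).$$
It is always correct, and can be built in expected time $O(n\log n)+\frac nk(\varepsilon^{-1}\log n)^{O(1)}$.

Put $\Lambda=\log\frac n{k\varepsilon}$. The table shows two choices: the largest $T$ that keeps the query time $O(\Lambda)$, and $T=1/\varepsilon$.

| | space divided by $n/k$ | query time |
|---|---|---|
| [HK] | $\varepsilon^{-d}\log\frac1\varepsilon$ | $\Lambda$ |
| new | $\varepsilon^{-d}\log\frac1\varepsilon\,/\,\Lambda^{d/(d+1)-\eta}+\varepsilon^{-(d+1)/2-\eta}$ | $\Lambda$ |
| new | $\varepsilon^{-(d+1)/2-\eta}$ | $\Lambda+\varepsilon^{-d/2}$ |

**Theorem 2.** Let $k\le n/2$ and let $\varepsilon$ be sufficiently small. Any encoding of $P$ from which every $r_k(q)$ can be recovered within a factor $1\pm\varepsilon$ needs, in the worst case,
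$$\Omega\big(\min\{n,\ (n/k)\,\varepsilon^{-(d+1)/2+\eta}\}\big)\ \text{ bits.}$$

Since one can always store $P$ itself, the optimal space is $\min\{n,(n/k)\varepsilon^{-(d+1)/2}\}$, up to factors $\varepsilon^{\pm\eta}$ and the word size.

Two limitations remain. At logarithmic query time our saving is only a power of $\Lambda$. Also, our preprocessing bound is larger than that of [HK].

The main ingredient is a coreset theorem. For nonnegative weights $w$ on a finite set, of total weight at least $k>0$, define
$$r_w(q)=\min\{r: w(\mathrm{ball}(q,r))\ge k\}.$$
Balls are closed. The function $r_w$ is 1-Lipschitz.

**Theorem 3.** Let $r_w(q_0)>0$, $0<\lambda\le1/100$ and $T\ge1$. There are nonnegative weights $w'$, supported on $O(T^{(d+1)/2+\eta})$ points of the support of $w$, such that
$$|r_{w'}(q)-r_w(q)|\le\lambda r_w(q_0)/T\qquad\text{whenever } |q-q_0|\le\lambda r_w(q_0).$$
For integer $w$ and $k$, they can be found in expected time polynomial in $T$, the support size and the logarithm of the total weight.

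### Method and credit

We sparsify by repeated partial coloring, a standard use of discrepancy. For a given query sphere, the error in the count must be smaller than the weight of a thin shell around the sphere, and this weight may be zero. We show that about $T^{(d+1)/2}$ linear constraints remove every error that the shells cannot absorb.

This requires a lower bound on point–sphere incidences. Its architecture comes from the planar point–line theorem of Cohen, Pohoata and Zakharov [CPZ]: uniformization over boxes of all shapes, an initial estimate at a stable scale, and the high–low method of Roth and of Guth, Solomon and Wang. We need spheres of varying radii in all dimensions, with arbitrary weights, so we give a complete proof. Theorem 2 adapts Pohoata's number-field construction [Po].

Besides compressed quadtrees, well-separated pair decompositions and 2-approximate nearest neighbor search (see [H]), we use three results.

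* **Partial coloring** [R, Lemma 9]. There is $c>0$ with the following property for large $N$. Let $H\subseteq\mathbb R^N$ be a subspace of codimension at most $cN$. Let $K\subseteq H$ be closed, convex and symmetric, with Gaussian measure at least $1/2$ in $H$. Then some point of $K\cap[-1,1]^N$ has at least $cN$ coordinates in $\{\pm1\}$. It can be found in randomized polynomial time from a separation oracle.
* **Range searching** [AMS, Theorem 1.4]. On $N$ points in $\mathbb R^d$, semigroup queries for balls and annuli take time $O(N^{1-1/d}\log^{O(1)}N)$, with space $O(N)$ and polynomial expected preprocessing time.
* **Quorum clustering** [HK, Lemma 2.6, proof of Lemma 3.1, Theorem 3.2]. In time $O(n\log n)$ one can find $n/k$ balls $\mathrm{ball}(c_i,\rho_i)$, each containing at least $k$ points of $P$. Every $q$ has an *anchor* $i$ with $\rho_i\le2r_k(q)$ and $|q-c_i|\le r_k(q)+\rho_i$. One can then compute a value $\hat r(q)\in[r_k(q),15r_k(q)]$ in time $O(\log n)$.

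## 2. Spheres and boxes

Fix $0<\eta\le1/2$ and put $\gamma=(d+1)/2+\eta$. An integer $m=m(d,\eta)$ is chosen in Section 4. Let $B$ be a sufficiently large power of two, and put $\delta=B^{-m}$.

The notations $O(\cdot)$ and $\lesssim$ hide constants that may depend on $d,\eta,m$, but not on $B$, $\lambda$ or the input. The notations $\lessapprox$ and $\approx$ also hide factors $(\log B)^{O(1)}$.

Let $I_0\subset\mathbb R^{d-1}$ be the half-open cube of side $1/(100d)$ centered at $0$. Call $I_0\times[\frac12,2]$ the *patch*. Until the end of Lemma 7:

* $P$ is a set of points in the patch, with positive weights $w_p$.
* $L$ is a set of spheres $S=(q,r)$ with $|q|\le\lambda$ and $|r-1|\le2\lambda$.
* $L$ is *non-nested*: $|r-r'|\le|q-q'|$ for any two of its spheres.
* $|P|,|L|\le\delta^{-d-1}$.

Write $q=(\bar q,q_d)$. For a point $p=(x,z)$, define
$$\phi_S(x)=q_d+\sqrt{r^2-|x-\bar q|^2},\qquad v_S(x)=\frac{x-\bar q}{r},\qquad h(p,S)=\frac{z-\phi_S(x)}\lambda .$$
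The *shell weight* of $S$ is $\mu(S)=w\{p:|h(p,S)|\le\delta\}$.

Divide each side of $I_0$ into $B^a$ equal parts to obtain the half-open *level-$a$ cubes*. We say that $p=(x,z)$ lies *over* $I$ if $x\in I$. For a cube $I$ with center $x_I$ and side $u$, put
$$J_I(S)=\lambda^{-1}\big(\phi_S(x_I),\ u\,v_S(x_I),\ u^2/r\big)\in\mathbb R^{d+1}.$$
The set $J_{I_0}(L)$ has diameter $O(1)$.

For $S,S'\in L$ and $y\in\Omega=[-1,1]^{d-1}$, write
$$J_I(S)-J_I(S')=(\alpha,\theta,\kappa),\qquad D=|(\alpha,\theta,\kappa)|,$$
$$g(y)=\lambda^{-1}(\phi_S-\phi_{S'})(x_I+uy),\qquad \ell(y)=\theta+\kappa y .$$

**Lemma 4.**

(a) We have $g(0)=\alpha$ and $\nabla g=-M\ell$, where $M(y)$ is symmetric with eigenvalues in $[1,2]$. The function $g$ and each of its derivatives are $O(D)$. For every $y\in\Omega$, $D\lesssim|g(y)|+|\ell(y)|+|\kappa|$.

(b) If $I'\subseteq I$ has center $x_I+uy$ and side $\tau u$, then $J_{I'}(S)-J_{I'}(S')=(g(y),\tau\ell(y),\tau^2\kappa)$.

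(c) For a constant $C_0$, we have $-\kappa g(y)\le C_0\big(|\ell(y)|^2+u^2g(y)^2\big)$.

(d) For $\tau\le\rho$, a subset of $J_I(L)$ of diameter $O(\rho)$ meets $O((\rho/\tau)^d)$ cubes of a grid of side $\tau$.

*Proof.* We have $\nabla\phi_S=-G(v_S)$ with $G(v)=v/\sqrt{1-|v|^2}$, and $|v_S|<0.03$ throughout. Also $\ell=\lambda^{-1}u(v_S-v_{S'})$. Take $M$ to be the average of the Jacobian of $G$ over the segment $[v_{S'},v_S]$. Its eigenvalues lie in $[1,2]$ and each of its derivatives is bounded. This gives (a). Part (b) follows from the definitions.

For (c), let $x=x_I+uy$. Let $\omega,\omega'$ be the outer unit normals of the two spheres above $x$, and put $e=\phi_S(x)-\phi_{S'}(x)$. Then $q-q'=(0,e)-(r\omega-r'\omega')$, so
$$0\le|q-q'|^2-(r-r')^2=e^2-2e\big((r-r')\omega_d+r'(\omega_d-\omega'_d)\big)+rr'|\omega-\omega'|^2 .$$
Since $\omega_d\ge1/2$, we get $e(r-r')/(rr')\le C_0(e^2+|v_S-v_{S'}|^2)$. Multiplying by $u^2/\lambda^2$ gives (c).

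At $y=0$, part (c) gives
$$2C_0\alpha^2=-\kappa\alpha+\alpha(\kappa+2C_0\alpha)\le C_0|\theta|^2+C_0\alpha^2+|\alpha|\,|\kappa+2C_0\alpha| .$$
Hence $|\alpha|\lesssim|\theta|+|\kappa+2C_0\alpha|$. So the linear map $(\alpha,\theta,\kappa)\mapsto(\theta,\kappa+2C_0\alpha)\in\mathbb R^d$ is bi-Lipschitz on $J_I(L)$. This gives (d). ∎

An *$(a,b)$-box* is a pair $R=(I,\mathcal T)$, where $I$ is a level-$a$ cube and $\mathcal T$ is a half-open cube of the standard grid of side $B^{-a-b}$ in $\mathbb R^{d+1}$. The box *contains* the pair $(p,S)$ if $p$ lies over $I$ and $J_I(S)\in\mathcal T$. The $(a,b)$-boxes partition $P\times L$, and the $(a,b+1)$-boxes refine them.

## 3. Choosing a shape

The next lemma will select a box shape $(a,b)$ outside a prescribed sparse set. The perturbation $\Gamma$ in its proof is a discrete Takagi function, and (3.1) is a form of that function's known approximate midpoint convexity.

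**Lemma 5.** Fix a constant $C_U$. Let $m$ be large in terms of $d,\eta,C_U$, let $0\le j\le m$, and put $\mathcal D=\{(a,b)\in\mathbb Z_{\ge0}^2:a+b\le j\}$. Suppose $f:\mathcal D\to\mathbb R$ satisfies:

* $f(0,0)\le1$;
* increasing one coordinate by $1$ increases $f$ by at most $d+1$;
* $f(a,b)>(\gamma+\eta)m$ when $a+b=j$.

Then for every $U\subseteq\mathcal D$ with $|U|\le C_Um$ there is $(a,b)\in\mathcal D\setminus U$, with $a\ge1$, such that:

1. $f(a,b)\le\gamma(a+b)+\eta m/2$, and consequently $j-a-b\ge\eta m/(2d+2)$;
2. $f(a+t,b)+f(a,b+t)-2f(a,b)\ge(d+1+\eta)t$ for $0\le t\le j-a-b$.

*Proof.* Let $\sigma(x)$ be the number of binary ones of $x\bmod 2^{l_0}$, where $l_0$ is chosen below. For an integer shift $x_0$, define $\Gamma:\mathbb Z\to\mathbb R$ by
$$\Gamma(0)=0,\qquad\Gamma(x+1)-\Gamma(x)=\tfrac\eta3\big(\sigma(x+x_0)-l_0/2\big).$$
Then $\Gamma$ is periodic and $|\Gamma|\le l_02^{l_0}$. We claim that
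$$\Gamma(x+t)+\Gamma(x-t)-2\Gamma(x)\le\eta t\qquad(t\ge1).\tag{3.1}$$
The left side is $\eta/3$ times the sum of $\sigma(i+t)-\sigma(i)$ over $t$ consecutive integers $i$. Choose $l$ with $t\le2^l<2t$. Adding $t$ increases $\lfloor i/2^l\rfloor$ by $0$ or $1$, so the digits in positions $\ge l$ contribute at most $t$ in total. The digit in position $l'$ sums to $t/2$, up to an error of at most $2^{l'-1}$, over any $t$ consecutive integers. So the lower digits contribute at most $\sum_{l'<l}2^{l'}<2t$. This proves (3.1).

Call $(a,b)$ *flat* if $|\Gamma(a-b+1)-\Gamma(a-b)|\le d+1$. For uniformly random $x_0$ modulo $2^{l_0}$, the value $\sigma(a-b+x_0)$ is binomial. Hence a given point is flat with probability tending to $0$ as $l_0\to\infty$. Choose $l_0$, depending only on $d,\eta,C_U$, and then $x_0$, so that $U$ has at most $\eta m/(8d+8)$ flat points.

Put $F(a,b)=f(a,b)-\gamma(a+b)+\Gamma(a-b)$. Call $z\in\mathcal D$ a *record* if $F(z')\ge F(z)$ for all $z'\in\mathcal D$ with $z'\ge z$ coordinatewise. By (3.1), every record satisfies conclusion 2.

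A record with $a+b<j$ is flat. Indeed, with $x=a-b$, both $\Gamma(x+1)-\Gamma(x)$ and $\Gamma(x-1)-\Gamma(x)$ are at least $-d$, and their sum is at most $\eta$.

Let $z_0=(0,0)$, and let $z_{i+1}$ minimize $F$ over $\{z\in\mathcal D:z\ge z_i+(1,1)\}$. Then $z_{i+1}$ is a record. A diagonal step does not change $\Gamma(a-b)$, so $F(z_{i+1})\le F(z_i)+d+1$. Thus, for $i\le\eta m/(4d+4)$, the point $z_i=(a,b)$ satisfies
$$f(a,b)-\gamma(a+b)\le1+\eta m/4+l_02^{l_0}\le\eta m/2 .$$
This is conclusion 1, and it ensures that $z_{i+1}$ exists. We obtain $\lfloor\eta m/(4d+4)\rfloor$ distinct flat records with $a\ge1$. One of them lies outside $U$. ∎

## 4. Few boxes or heavy shells

**Proposition 6.** There is $m=m(d,\eta)$, with $\eta m\ge d+8$, such that the following holds for any constant $C_1$ and all large $B$. Let $0\le j\le m$. Let $X\subseteq P\times L$ be a nonempty set of pairs with $|h(p,S)|\le C_1B^{-j}$. Then there is $Y\subseteq X$ with $|Y|\gtrapprox|X|$ such that either

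(i) $Y$ is covered by at most $\delta^{-\gamma-\eta}$ boxes with $a+b=j$, or

(ii) $\displaystyle\sum_{p:(p,S)\in Y}w_p^2\le B^{-1}\mu(S)^2$ for every $S\in L$.

The set $Y$ can be found in time $\delta^{-O(1)}$.

*Proof.* Put $s=\lceil14d/\eta\rceil$ and $C_U=8ds^2/\eta$. Take $m$ large enough for Lemma 5, and such that $\eta m/(2d+2)\ge3s$.

### Step 1. Uniformization

For each nonempty $(a,b)$-box $R=(I,\mathcal T)$ with $a+b\le j$, fix $S_R\in L$ with $J_I(S_R)\in\mathcal T$. A pair $\xi=(p,S)\in X$ in $R$, with $p=(x,z)$, gets local coordinates
$$y_\xi=\frac{x-x_I}u,\qquad z_\xi=B^{a+b}h(p,S_R),\qquad J_\xi=B^{a+b}\big(J_I(S)-J_I(S_R)\big),$$
$$\varphi_\xi(y)=B^{a+b}\lambda^{-1}(\phi_S-\phi_{S_R})(x_I+uy).$$
All of these are $O(1)$, as is each derivative of $\varphi_\xi$. For $\xi'=(p',S')$ in the same box,
$$z_{\xi'}-\varphi_\xi(y_{\xi'})=B^{a+b}h(p',S).\tag{4.1}$$
In particular, $|z_\xi-\varphi_\xi(y_\xi)|\le C_1B^{a+b-j}$.

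For $a+b+t\le j$, consider these partitions of $X$:

* $\mathcal R_{a,b}$, by $(a,b)$-boxes;
* $\mathcal H_{a,b,t}$, which refines $\mathcal R_{a,b}$ by the level-$(a+t)$ cube under $p$;
* $\mathcal Q_{a,b,t}$, which refines $\mathcal H_{a,b,t}$ by $\lfloor B^tz_\xi\rfloor$;
* $\mathcal P_{a,b}$, which refines $\mathcal R_{a,b}$ by the point $p$.

There are $O(1)$ of them, say $k_0$. Classify the elements of $X$ by the sizes of their $k_0$ classes, rounded down to powers of two. Keep the most common type, which has $|X|/A$ elements with $A\lessapprox1$. If its rounded size in a partition is $n'$, it meets at most $|X|/n'$ classes of that partition. Repeatedly delete any class with fewer than $n'/(2Ak_0)$ remaining elements. This deletes at most $|X|/(2A)$ elements in total.

Replace $X$ by what remains. Now, within each partition, all nonempty classes have the same size up to $\approx$.

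Let $B^{f(a,b)}$ be the number of classes of $\mathcal R_{a,b}$. Let $B^{E_t(a,b)}$ be the largest number of $\mathcal H_{a,b,t}$-classes in one box. Every occupied box then has $\approx B^{E_t(a,b)}$ such classes. The number $E_t(a,b)$ lies in $[0,(d-1)t]$ and is nonincreasing in $b$. We need three facts.

**(F1)** A class of $\mathcal Q_{a,b,t}$ meets $O(1)$ of the $(a+t,b)$-boxes. Indeed, let $y$ be the center of its subcube. Every member $\xi$ has $\varphi_\xi(y)=z_\xi+O(B^{-t})$, so these values agree up to $O(B^{-t})$. Now apply Lemma 4(b).

**(F2)** A box contains $O(B^{t+E_t(a,b)})$ classes of $\mathcal Q_{a,b,t}$. By (F1), it follows that $B^{f(a+t,b)-f(a,b)}\lesssim B^{t+E_t(a,b)}\le B^{dt}$.

**(F3)** By Lemma 4(d), $B^{f(a,b+t)-f(a,b)}\lesssim B^{dt}$. Also $B^{f(0,0)}\lesssim1$.

### Step 2. The shape

If $f(a,b)\le(\gamma+\eta)m$ for some $a+b=j$, then (i) holds with $Y=X$. Otherwise $f$ satisfies the hypotheses of Lemma 5.

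Let $U$ consist of the points with $a+b+2s\le j$ such that $E_t(a,b)-E_t(a,b+s)>\eta/2$ for $t=1$ or $t=s$. For fixed $a$ and $t$, these differences are nonnegative, and their sum over $b$ telescopes to at most $ds^2$. Hence $|U|\le C_Um$.

Fix the point $(a,b)$ given by Lemma 5, and put
$$t_0=j-a-b\ge3s,\qquad\tau_1=B^{a+b-m}\le B^{-t_0},\qquad\vartheta=\tau_1^\gamma B^{-\eta m/2}.$$
Conclusion 2 with $t=1$, together with (F2) and (F3), gives $B^{E_1(a,b)}\gtrsim B^\eta$. Since $(a,b)\notin U$,
$$B^{E_1(a,b+s)}\gtrsim B^{\eta/2},\qquad E_s(a,b)-E_s(a,b+s)\le\eta/2.\tag{4.2}$$

Fix an occupied $(a,b)$-box $R$. Let $X_R$ be its class and put $N=|X_R|$. Let $M_P(\tau)$ be the largest number of $\xi\in X_R$ with $(y_\xi,z_\xi)$ in one ball of radius $\tau$. Define $M_L(\tau)$ in the same way using $J_\xi$. For $t\le t_0$, uniformity and (F1) give
$$M_P(B^{-t})\lessapprox NB^{f(a,b)-f(a+t,b)},\qquad M_L(B^{-t})\lessapprox NB^{f(a,b)-f(a,b+t)}.$$
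By conclusion 1 and the lower bound on $f$ along $a+b=j$,
$$M_P(B^{-t_0}),\ M_L(B^{-t_0})\lessapprox\vartheta N.\tag{4.3}$$
Use conclusion 2 for scales above $B^{-t_0}$ and (4.3) for scales below it. Rounding $\tau$ up to a power of $B$, we obtain
$$M_P(\tau)M_L(\tau)\le B^{d+2}\tau^{d+1+\eta}N^2\qquad(\tau_1\le\tau\le1).\tag{4.4}$$

### Step 3. Removing tangencies

For $\xi,\tilde\xi\in X_R$, now write $g=\varphi_{\tilde\xi}-\varphi_\xi$, and define $\kappa,\ell,D$ from $J_{\tilde\xi}-J_\xi$. Lemma 4(a) and (c) are homogeneous, so they still apply.

Let $\tau\in[\tau_1,1]$ be a power of two. A *contact* of $\xi$ with $\tilde\xi$ at scale $\tau$ is a point $y\in\Omega$ such that
$$D\ge B^4\tau,\qquad|g(y)|\le2\tau,\qquad|\ell(y)|^2\le B\tau D .$$
By Lemma 4(a), this forces $|\kappa|\gtrsim D$. Call the contact *upper* for $\xi$ if $\kappa>0$, and *lower* otherwise. It has the opposite kind for $\tilde\xi$.

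**Claim.** If $\xi$ has an upper contact $y^+$ and a lower contact $y^-$ at scale $\tau$, then $|y^+-y^-|\lesssim B^{-3/2}$.

Let the contacts be with $\xi^+$ and $\xi^-$. Put $g^+=\varphi_{\xi^+}-\varphi_\xi$ and $g^-=\varphi_\xi-\varphi_{\xi^-}$. The corresponding parameters satisfy $\kappa^\pm\gtrsim B^4\tau$ and $|\ell^\pm(y^\pm)|^2\lesssim B\tau\kappa^\pm$. Integrating the gradient formula from $y^\pm$ gives
$$g^\pm(y)\le2\tau+2|\ell^\pm(y^\pm)||y-y^\pm|-\tfrac12\kappa^\pm|y-y^\pm|^2\le O(B\tau)-\tfrac14\kappa^\pm|y-y^\pm|^2.\tag{4.5}$$
The pair $\xi^+,\xi^-$ has $g=g^++g^-$ and $\kappa=\kappa^++\kappa^-$. At $y^*=(\kappa^+y^++\kappa^-y^-)/\kappa$ we have $\ell(y^*)=\ell^+(y^+)+\ell^-(y^-)$, so $|\ell(y^*)|^2\lesssim B\tau\kappa$.

Since $a\ge1$, we have $u\le1/B$. Together with $|g|\lesssim\kappa$, this gives $C_0u^2g^2\le\kappa|g|/2$. Lemma 4(c) now yields $g(y^*)\ge-O(B\tau)$. Comparing with (4.5) gives $\kappa^\pm|y^*-y^\pm|^2\lesssim B\tau$, which proves the claim.

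So if $\xi$ has both kinds of contact at scale $\tau$, all its contacts at that scale lie in one open ball of radius $1/B$. Over all scales, $\xi$ has $O(\log B)$ such *exceptional balls*.

Remove the doubled exceptional balls from $[-\frac34,\frac34]^{d-1}$, and mollify the indicator of what remains at scale $1/B$. The resulting function $\chi_\xi$ has these properties:

* It takes values in $[0,1]$, and $|\partial^\beta\chi_\xi|\lesssim B^{|\beta|}$.
* It is supported inside $\Omega$ and vanishes on the exceptional balls.
* It equals $1$ on $[-\frac12,\frac12]^{d-1}$ outside the tripled exceptional balls.

At each scale, divide $X_R$ into three *colors*: no upper contact, an upper but no lower contact, and both kinds. Two elements of the same color have no mutual contact in the support of $\chi_\xi\chi_{\tilde\xi}$.

### Step 4. The high–low estimate

Order $X_R$ linearly so that $(p,S)\preceq(p',S')$ implies $w_p\le w_{p'}$. Fix $Z\subseteq X_R$. Define a measure $\nu$ on $\mathbb R$, of mass at most $1$, by
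$$\int\Phi\,d\nu=N^{-2}\sum_{\xi\preceq\xi'\text{ in }Z}\chi_\xi(y_{\xi'})\,\Phi\big(z_{\xi'}-\varphi_\xi(y_{\xi'})\big).$$
Put $n_0=(d+1)m$, and write $\psi_\tau(t)=\tau^{-1}\psi(t/\tau)$. Let $\psi$ be a fixed smooth function supported in $[-1,1]$ whose moments of orders $0,\dots,n_0-1$ vanish. We show that
$$\|\nu*\psi_\tau\|_\infty\le B^{6d}\tau^{\eta/2}\qquad\text{for all powers of two }\tau\in[\tau_1,1].\tag{4.6}$$

Take $t\in\mathbb R$ and $Z_1,Z_2\subseteq Z$, with $Z_1$ of one color. Put
$$G(y,z)=\sum_{\xi\in Z_1}\chi_\xi(y)\,\psi\Big(\frac{t-z+\varphi_\xi(y)}\tau\Big).$$
For $|\beta|\le d$, the function $\tau^{|\beta|}\partial^\beta G$ is a sum of $O(1)$ functions of the same form. In each of them, $\psi$ is replaced by one of its derivatives, and $\chi_\xi$ by an amplitude supported in $\operatorname{supp}\chi_\xi$ whose $i$-th derivatives are $O(B^{d+i})$.

Expand the squared $L^2$ norm of such a function and integrate in $z$. Each pair $\xi,\tilde\xi$ contributes
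$$\tau\int A(y)\,\Psi(g(y)/\tau)\,dy.$$
Here $A$ is supported in $\operatorname{supp}(\chi_\xi\chi_{\tilde\xi})$ and has $i$-th derivatives $O(B^{2d+i})$. By the moment condition, $\Psi=\Theta^{(n_0)}$ for a fixed smooth $\Theta$ supported in $[-2,2]$.

For each $\xi$, there are $O(B^{4d+4}M_L(\tau))$ partners with $D<B^4\tau$. Each contributes $O(\tau B^{2d})$.

Now suppose $D\ge B^4\tau$. There is no contact in $\operatorname{supp}A$, so $|\nabla g|\ge v:=\sqrt{B\tau D}$ on $\operatorname{supp}A\cap\{|g|\le2\tau\}$. On this set, the field $V=\nabla g/|\nabla g|^2$ has $i$-th derivatives $O(v^{-1}(D/v)^i)$. Integrate by parts $n_0$ times, using
$$\Theta^{(i)}(g/\tau)=\tau V\cdot\nabla\big[\Theta^{(i-1)}(g/\tau)\big].$$
Each step gains a factor $\tau v^{-1}\max(B,D/v)\le1/B$. So the pair contributes $O(\tau B^{2d-n_0})$. The number of such partners is at most $N\lesssim\tau^{-d-1}M_L(\tau)\le B^{n_0}M_L(\tau)$.

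Together these bounds give $\|\tau^{|\beta|}\partial^\beta G\|_2^2\lesssim\tau B^{6d+4}|Z_1|M_L(\tau)$. The Sobolev inequality on the cubes $Q$ of a grid of side $\tau$ then gives
$$\sum_Q\sup_Q|G|^2\lesssim\tau^{-d}\sum_{|\beta|\le d}\|\tau^{|\beta|}\partial^\beta G\|_2^2\lesssim\tau^{1-d}B^{6d+4}|Z_1|M_L(\tau).$$
By Cauchy–Schwarz,
$$\tau^{-1}\Big|\sum_{\xi'\in Z_2}G(y_{\xi'},z_{\xi'})\Big|\lesssim B^{3d+2}\Big(|Z_1||Z_2|\,\tau^{-d-1}M_P(\tau)M_L(\tau)\Big)^{1/2}.$$
Summing over the three colors removes the restriction on $Z_1$.

Repeated bisection of the order writes the relation $\preceq$ as a disjoint union of products $Z_1\times Z_2$, with $\sum\sqrt{|Z_1||Z_2|}\lesssim N\log(2N)$. By (4.4), $\|\nu*\psi_\tau\|_\infty\lessapprox B^{3.5d+3}\tau^{\eta/2}$. This proves (4.6).

### Step 5. Many incidences

Call $\xi\in X_R$ *rich* if at least $\tau_1N/B$ elements $\xi'\succeq\xi$ satisfy $|z_{\xi'}-\varphi_\xi(y_{\xi'})|\le\tau_1$. We show that at least half of $X_R$ is rich.

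Suppose not, and let $Z$ be the set of elements that are not rich. Then $|Z|\ge N/2$, and its measure $\nu$ satisfies
$$\nu([-\tau_1,\tau_1])\le\tau_1/B.\tag{4.7}$$

*A coarse lower bound.* Inside $R$, call the classes of $\mathcal R_{a,b+s}$ *sphere classes*, and let $n_L$ be their largest size. Call the classes of $\mathcal Q_{a,b,s}$ *point classes*. Their number is $N_Q\lesssim B^{s+E_s(a,b)}$.

Let $Z'$ consist of those $\zeta\in Z$ whose point class contains at least $N/(4N_Q)$ elements $\xi'\in Z$ with $\xi'\succeq\zeta$. Each point class loses fewer than $N/(4N_Q)$ elements, so $|Z'|\ge N/4$. By Cauchy–Schwarz, $Z'$ has $\gtrapprox Nn_L$ pairs $\xi\preceq\zeta$ in a common sphere class.

Discard such a pair if $\chi_\xi$ is not identically $1$ on the level-$(a+1)$ cube of $\zeta$. For each $\xi$ there are $O(\log B)$ such cubes. By (4.2), each holds $\lessapprox n_LB^{-\eta/2}$ members of the sphere class of $\xi$. So $\gtrapprox Nn_L$ pairs remain.

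Append to each pair an element $\xi'\in Z$, $\xi'\succeq\zeta$, from the point class of $\zeta$. This gives $\gtrapprox N^2n_L/N_Q$ triples $\xi\preceq\zeta\preceq\xi'$. Each triple has $\chi_\xi(y_{\xi'})=1$ and
$$z_{\xi'}-\varphi_\xi(y_{\xi'})=z_\zeta-\varphi_\zeta(y_\zeta)+O(B^{-s})=O(B^{-s}).$$
Given $\xi$ and $\xi'$, the element $\zeta$ lies in a prescribed class of $\mathcal H_{a,b+s,s}$, which has size $\lessapprox n_LB^{-E_s(a,b+s)}$. Divide by this multiplicity and use (4.2). With $\rho$ a suitable constant times $B^{-s}$, we get
$$\nu([-\rho,\rho])\gtrapprox\rho B^{-\eta/2}\ge\rho B^{-1/4}.\tag{4.8}$$

*Passing to the fine scale.* Fix a smooth $K$ supported in $[-1,1]$, with integral $1$ and vanishing moments of orders $1,\dots,n_0-1$. Put $\psi=K_{1/2}-K$ and
$$F=\nu*K_{\tau_1}=\nu*K+\sum_{\tau_1<\tau\le1}\nu*\psi_\tau,$$
where $\tau$ runs over powers of two. Apply (4.6) to $\psi$ and to $\psi'$. For $|t|\le1$,
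$$|F(t)-F(0)|\lesssim|t|+B^{6d}\sum_\tau\tau^{\eta/2}\min(1,|t|/\tau)\lesssim B^{6d}|t|^{\eta/2}.$$
By the choice of $s$, this is $O(B^{-d})$ when $|t|\le2\rho$.

Take a smooth $\Phi\ge0$ supported in $[-2,2]$, with $\Phi\ge1$ on $[-1,1]$. Since $\tau_1\le B^{-3s}$, (4.8) gives
$$\int\Phi_\rho F\,dt=\int\Phi_\rho\,d\nu+O(\tau_1\rho^{-2})\ge B^{-1/2}.$$
Hence $F(0)\gtrsim B^{-1/2}$. But (4.7) gives $F(0)\lesssim B^{-1}$, a contradiction.

### Step 6. Conclusion

Let $Y$ consist of the rich elements of all the $(a,b)$-boxes. Then $|Y|\ge|X|/2$.

Fix $S\in L$ and a level-$a$ cube $I$. They determine a box $R$, which we may assume is occupied. Let $\mu_I(S)$ be the part of $\mu(S)$ that lies over $I$. Let $n_P$ and $n_Q$ be the largest class sizes of $\mathcal P_{a,b}$ and $\mathcal Q_{a,b,t_0}$. The first partition refines the second, so (4.3) gives $n_P\le n_Q\lessapprox\vartheta N$.

Suppose $(p,S)\in X_R$ is rich. By (4.1), the shell of $S$ contains at least $\tau_1N/(Bn_P)$ distinct points over $I$, each of weight at least $w_p$. Hence
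$$w_p\le\frac{Bn_P}{\tau_1N}\,\mu_I(S).$$
The number of points $p$ with $(p,S)\in X_R$ is $\lessapprox N/n_P$. It is also $\lessapprox\tau_1^{1-d}n_Q/n_P$. Indeed, in local coordinates these points lie within $O(B^{-t_0})$ of one Lipschitz graph. They therefore occupy $O(B^{(d-1)t_0})$ classes of $\mathcal Q_{a,b,t_0}$, each with $\lessapprox n_Q/n_P$ distinct points. It follows that
$$\sum_{p:(p,S)\in Y\cap X_R}w_p^2\lessapprox B^2\min\big(\tau_1^{-2}\vartheta,\ \tau_1^{-d-1}\vartheta^2\big)\,\mu_I(S)^2 .$$
Since $2\gamma\ge d+1$, the minimum is at most $B^{-\eta m}$. Sum over $I$ and use $\sum_I\mu_I(S)^2\le\mu(S)^2$. This proves (ii).

Finding $Y$ requires only the uniformization, a search over $O(1)$ shapes, and counting. This takes time $\delta^{-O(1)}$. ∎

## 5. The coreset

We first turn Proposition 6 into an exact linear-algebraic statement.

**Lemma 7.** There are a constant $C_1$, a subspace $W\subseteq\mathbb R^P$ of dimension at most $\delta^{-\gamma-2\eta}$, and vectors $A_S\in[0,1]^P$ for $S\in L$, such that:

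(a) $A_S(p)=1$ if $h(p,S)<-C_1\delta$; $A_S(p)=\frac12$ if $|h(p,S)|\le\delta$; and $A_S(p)=0$ if $h(p,S)>C_1\delta$.

(b) $A_S\in W+e_S$ for a vector $e_S$ with $\sum_pw_p^2e_S(p)^2\le B^{-1/2}\mu(S)^2$.

*Proof.* We round each sphere repeatedly while descending the hierarchy of cubes, in the spirit of the discrete Radon transform of Götz–Druckmüller and Brady.

For each $0\le j\le m$, each cube $I$ of level at most $m$, and each grid cube of side $B^{-j}$ that meets $J_I(L)$, fix a representative sphere of $L$ whose $J_I$-value lies in that grid cube. Given $S$, define $S^{j,I}$ as the representative of the grid cube containing $J_I(S^{j,\mathrm{parent}(I)})$. At $I_0$, use $S$ in place of the parent's sphere. By Lemma 4(a) and (b), the at most $m+1$ rounding errors add up to
$$|J_I(S^{j,I})-J_I(S)|\lesssim B^{-j}.\tag{5.1}$$

Let $h_j(p,S)=h(p,S^{j,I})$, where $I$ is the level-$m$ cube under $p$. Then $|h_j-h|\le C_2B^{-j}$ for a constant $C_2$. Define $A^j_S(p)$ to be $1$, $\frac12$ or $0$ according as $h_j(p,S)$ lies below, inside or above $[-(C_2+1)\delta,(C_2+1)\delta]$. Put $A_S=A_S^m$ and $C_1=2C_2+1$. Then (a) holds.

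For $j<m$, let $D^j_S=A_S^{j+1}-A_S^j$. Its entries lie in $[-1,1]$, and they vanish unless $(p,S)$ belongs to
$$X_j=\{(p,S):|h(p,S)|\le C_1B^{-j}\}.$$
Apply Proposition 6 to $X_j$, remove $Y$, and repeat. After $\lessapprox1$ steps nothing remains. We obtain a family $\mathcal F_j$ of $\lessapprox\delta^{-\gamma-\eta}$ boxes with $a+b=j$. For every $S$, the pairs $(p,S)\in X_j$ not covered by $\mathcal F_j$ satisfy $\sum w_p^2\lessapprox B^{-1}\mu(S)^2$.

Let $1_I$ be the indicator of the points over $I$. Let $W$ be spanned by all the vectors $A^0_S$, and by the vectors $D^j_S1_I$ with $(I,\mathcal T)\in\mathcal F_j$ and $J_I(S)\in\mathcal T$.

The vector $A^j_S1_I$ is determined by $S^{j,I}$. By (5.1), as $J_I(S)$ ranges over $\mathcal T$, the sphere $S^{j,I}$ takes $O(1)$ values and $S^{j+1,I}$ takes $O(B^{d+1})$ values. So each box contributes $O(B^{d+1})$ distinct vectors. Likewise, there are only $O(1)$ distinct vectors $A_S^0$. Since $\eta m\ge d+8$, we get $\dim W\le\delta^{-\gamma-2\eta}$.

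Fix $S$ and $j$. Among the cubes $I$ with $(I,\mathcal T)\in\mathcal F_j$ and $J_I(S)\in\mathcal T$, the maximal ones are disjoint. Subtracting their vectors $D_S^j1_I$ from $D^j_S$ leaves a vector supported on uncovered pairs. Let $e_S$ be the sum of these $m$ remainders. Then (b) holds. ∎

**Proof of Theorem 3.** Normalize so that $q_0=0$ and $r_w(0)=1$. For $|q|\le\lambda$ we then have $|r_w(q)-1|\le\lambda$.

*Initial reduction.* Move the weight of all points with $|p|<1-3\lambda$ to one of them. Do the same for the points with $|p|>1+3\lambda$. This does not change $r_w$ on $\mathrm{ball}(0,\lambda)$.

Divide the remaining annulus into $O(\delta^{-d})$ cells of angular diameter at most $\delta$ and radial thickness at most $\lambda\delta$. Move the weight of each cell to one of its points. The function $p\mapsto|p-q|-|p|$ has gradient $O(\lambda)$ for $|p|\ge1/2$, so each distance changes by $O(\lambda\delta)$. The resulting weights $w_0$ therefore satisfy $|r_{w_0}-r_w|\lesssim\lambda\delta$ on $\mathrm{ball}(0,\lambda)$.

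Cover the annulus by $O(1)$ rotated copies of the patch. Let $\mathcal N$ be a $\lambda\delta$-net of $\mathrm{ball}(0,\lambda)$ of size $O(\delta^{-d})$, and put $\Delta=C_1\lambda\delta$.

*One round.* In round $i=0,1,\dots$, suppose that the support of $w_i$ exceeds a large constant times $\delta^{-\gamma-2\eta}$. Take the patch with the most support points. Apply Lemma 7 to these points, with weights $w_i$, and to each of the families
$$L^\pm=\big\{(q,\ r_{w_0}(q)\pm(3i+2)\Delta):q\in\mathcal N\big\}.$$
Each family is non-nested because $r_{w_0}$ is 1-Lipschitz. There will be only $O(\log B)$ rounds, so all the radii lie in $[1-2\lambda,1+2\lambda]$.

Let $W^\pm$ be the two subspaces obtained. Products of vectors below are coordinatewise. Define
$$H=\{\sigma:w_i\sigma\perp W^++W^-\},\qquad K=\{\sigma\in H:|\langle w_i\sigma,A_S\rangle|\le\mu(S)/2\ \text{ for all }S\in L^+\cup L^-\}.$$
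For a standard Gaussian $\sigma$ in $H$, the quantity $\langle w_i\sigma,A_S\rangle=\langle w_i\sigma,e_S\rangle$ has variance at most $B^{-1/2}\mu(S)^2$. Each constraint therefore fails with probability at most $2\exp(-\sqrt B/8)$. By a union bound, $K$ has Gaussian measure at least $1/2$.

Partial coloring gives $\sigma\in K$ with coordinates in $[-1,1]$, a constant fraction of them equal to $\pm1$. Replacing $\sigma$ by $-\sigma$ if necessary, a constant fraction equal $-1$. Put $w_{i+1}=w_i(1+\sigma)$ in the patch and $w_{i+1}=w_i$ elsewhere. The support shrinks by a constant factor, so the process stops after $O(\log B)$ rounds.

*Error.* Lemma 7(a) and the definition of $K$ give, within the patch,
$$w_{i+1}\{h\le C_1\delta\}\ge\langle w_{i+1},A_S\rangle\ge\langle w_i,A_S\rangle-\tfrac12\mu(S)\ge w_i\{h<-C_1\delta\},$$
$$w_{i+1}\{h<-C_1\delta\}\le\langle w_{i+1},A_S\rangle\le\langle w_i,A_S\rangle+\tfrac12\mu(S)\le w_i\{h\le C_1\delta\}.$$
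In the patch, $|p-q|-r$ has the sign of $h(p,S)$ and absolute value at most $\lambda|h(p,S)|$. Outside the patch the weights are unchanged. Hence, for $(q,r)\in L^\pm$,
$$w_{i+1}(\mathrm{ball}(q,r+\Delta))\ge w_i(\mathrm{ball}(q,r-2\Delta)),\qquad w_{i+1}(\mathrm{ball}(q,r-2\Delta))\le w_i(\mathrm{ball}(q,r+\Delta)).$$
Use the first inequality for $L^+$ and the second for $L^-$. By induction, for $q\in\mathcal N$ and $r=r_{w_0}(q)$,
$$w_i(\mathrm{ball}(q,r+3i\Delta))\ge k,\qquad w_i(\mathrm{ball}(q,r-(3i+1)\Delta))\le w_0(\mathrm{ball}(q,r-\Delta))<k.\tag{5.2}$$
So the final weights $w'$ satisfy $|r_{w'}-r_w|\lesssim\lambda\delta\log B$ on $\mathcal N$. The Lipschitz property extends this to all of $\mathrm{ball}(0,\lambda)$.

Take the least admissible $B$ for which this bound is at most $\lambda/T$. Then $1/\delta\lesssim T\log(2T)$, and the support has size $O(T^{(d+1)/2+4\eta})$. Renaming $\eta$ gives the stated size.

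*Running time.* Every step is polynomial, provided the weights keep short binary expansions. For integer $w$ and $k$, round the weights up to multiples of $\delta^{d+1}$ after each round. This adds less than $1$ in total. Since $w_0(\mathrm{ball}(q,r-\Delta))\le k-1$, the bounds "$\ge k$" and "$<k$" in (5.2) still hold. ∎

## 6. The data structure

**Proof of Theorem 1.** We use exponential grids around quorum clusters, as in [HK]. Our grid cubes are $T$ times larger, and each one stores a coreset. Put $\lambda=\varepsilon T/100$.

*Seeds.* A well-separated pair decomposition of the quorum centers gives $O(n/k)$ pairs of centers $(c',c'')$ with the following property. For any two distinct centers $c,\tilde c$, some pair satisfies $|c-c'|,|\tilde c-c''|\le|c-\tilde c|/4$. The *seeds* are all the pairs $(c_i,\rho_i)$ and all the pairs $(c',|c'-c''|)$.

*Cubes.* For each seed $(c,\rho)$ and each power of two $R\in[\rho/10,40\rho/\varepsilon]$, list the dyadic cubes that meet $\mathrm{ball}(c,10R)$ and have diameter in $(\lambda R/100,\lambda R/50]$. Keep a listed cube with center $q_0$ if its diameter is at most $\lambda\hat r(q_0)/15$.

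There are $O(\frac nk\lambda^{-d}\log\frac1\varepsilon)$ listed cubes. A compressed quadtree finds a kept cube containing a query, if there is one, in time $O(\log\frac n{k\varepsilon})$.

Write $r=r_k(q)$ and suppose $r>0$. We will use the following observation.

$(*)$ If some seed has $|q-c|\le10r$ and $\varepsilon r/20\le\rho\le10r$, then $q$ lies in a kept cube.

Indeed, take $R\in[r,2r)$. The listed cube containing $q$ has diameter at most $\lambda r/25$, and its center has $\hat r(q_0)\ge0.99r$.

*Queries in a kept cube.* Let $r_0=r_k(q_0)$. The cube has diameter at most $\lambda r_0$. Take the coarsest dyadic grid whose cells have diameter at most $\varepsilon\hat r(q_0)/150$. From each nonempty cell meeting $\mathrm{ball}(q_0,2\hat r(q_0))$, choose one point of $P$, and weight it by the number of points in the cell. The resulting integer weights $w$ satisfy $|r_w-r_k|\le\varepsilon r_0/10$ on the cube.

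Apply Theorem 3 to $w$. It gives weights $w'$ whose error on the cube is at most
$$\omega=\lambda r_w(q_0)/T=\varepsilon r_w(q_0)/100 .$$
Store $r_w(q_0)$ and a range searching structure for $w'$.

For $q$ in the cube, $r_{w'}(q)$ lies within $2T\omega$ of $r_w(q_0)$. A binary search with $O(\log 2T)$ ball queries therefore finds $R'$ with
$$w'(\mathrm{ball}(q,R'))<k\le w'(\mathrm{ball}(q,R'+\omega)).$$
One annulus query, in the semigroup that takes the larger of two point indices, returns a support point between these two spheres. Its distance from $q$ differs from $r$ by at most $\varepsilon r_0/10+2\omega\le\varepsilon r$.

*Other queries.* Store a linear-size 2-approximate nearest neighbor structure for the quorum centers. With each center $c$, store a 2-approximate nearest neighbor $p(c)\in P$ of $c$. If $q$ lies in no kept cube, find a 2-approximate nearest center $c$ and return $p(c)$.

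To check this answer, let $i$ be the anchor of $q$. If $r=0$, then $p(c)=c=c_i=q$. Otherwise, $(*)$ gives $\rho_i<\varepsilon r/20$. The anchor ball contains $k$ points, so $\big||q-c_i|-r\big|\le\rho_i$. Hence $|q-c|\le2.05r$ and $|c-c_i|\le3.1r$.

If $c\ne c_i$, the pair decomposition supplies a seed $(c',\rho)$ with $|q-c'|\le3r$ and $|c-c_i|/2\le\rho\le5r$. Then $(*)$ forces $|c-c_i|<\varepsilon r/10$. In either case, $|p(c)-c|\le2(|c-c_i|+\rho_i)\le0.3\,\varepsilon r$. Adding the three errors gives $\big||q-p(c)|-r\big|\le\varepsilon r$.

*Costs.* The space is
$$O\Big(\frac nk(\varepsilon T)^{-d}\log\frac1\varepsilon\cdot T^{(d+1)/2+\eta}\Big),$$
as claimed. The query bound follows from $\frac{d+1}2(1-\frac1d)=\frac{d^2-1}{2d}$.

For preprocessing, build a compressed quadtree of $P$ in time $O(n\log n)$. It reports the count and one point of any dyadic cell in time $O(\log n)$. Each kept cube needs $O(\varepsilon^{-d})$ such queries, so it is processed in expected time $(\varepsilon^{-1}\log n)^{O(1)}$. The output of each partial coloring step can be checked, so the final structure is always correct. The quadtree of $P$ is then discarded. ∎

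## 7. The lower bound

**Proof of Theorem 2.** We first construct many points, each lying on a hyperplane that stays away from all the other points. This is Pohoata's planar construction [Po], with a sum of squares in place of one square. Constants in this section depend on $d$ and on the chosen field.

*Points and hyperplanes.* Fix a totally real number field in $\mathbb R$ of degree $e\ge\max(2,1/\eta)$, for example $\mathbb Q(\cos(2\pi/p))$ for a large prime $p$. Let $\mathcal O$ be its ring of integers. For a large integer $M$, consider the pairs $(x,a)$ such that:

* $x\in\mathcal O^{d-1}$, and all conjugates of its coordinates have absolute value at most $M$;
* $a\in\mathcal O$ has trace zero, and all its conjugates have absolute value at most $M^2$.

Counting lattice points gives $N_0=\Theta(M^{e(d-1)+2(e-1)})=\Theta(M^{e(d+1)-2})$ such pairs.

For two distinct pairs, the algebraic integer $\beta=\sum_l(x_l-x_l')^2+a-a'$ is nonzero. Indeed, its trace is positive if $x\ne x'$, and otherwise $\beta=a-a'$. All its conjugates are $O(M^2)$, and its norm is a nonzero integer. Hence $|\beta|\gtrsim M^{2-2e}$.

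Associate with $(x,a)$ the point $\big(x/M,(|x|^2+a)/M^2\big)\in\mathbb R^d$. Associate with $(x',a')$ the affine function
$$(y,z)\mapsto z-2x'\cdot y/M+(|x'|^2-a')/M^2 .$$
Its value at that point is $\beta/M^2$. After normalizing, we have points $q_i$, unit vectors $\nu_i$ and numbers $b_i$, for $i\le N_0$, all of size $O(1)$, such that
$$\nu_i\cdot q_i=b_i,\qquad|\nu_i\cdot q_j-b_i|\ge2\tau\quad(j\ne i),\qquad\tau=\Theta(M^{-2e}).$$
Choose $M$ as large as possible subject to $\tau\ge C\varepsilon$, for a large constant $C$. Then $N_0\gtrsim\varepsilon^{-(d+1)/2+\eta}$. Keep $N=\min(k,N_0)$ of the indices.

*Encoding $N$ bits.* Let $t^\pm(b)=b\pm\sqrt{b^2+1}$. These are the roots of $t^2-1=2bt$. They have opposite signs, and they have size $\Theta(1)$ for bounded $b$. For a unit vector $\nu$ and $p=t^\pm(b)\nu$,
$$|p-q|^2-(1+|q|^2)=2t^\pm(b)\,(b-\nu\cdot q).\tag{7.1}$$
Given $s\in\{\pm1\}^N$, take $k-N$ points at the origin, together with the $2N$ points
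$$t^+(b_i+s_i\tau)\,\nu_i,\qquad t^-(b_i-s_i\tau)\,\nu_i\qquad(i\le N).$$
Consider the ball of radius $R_j=\sqrt{1+|q_j|^2}$ about $q_j$. It contains the origin. By (7.1):

* for $i\ne j$, it contains exactly one point of the $i$-th pair;
* it contains both points of the $j$-th pair if $s_j=-1$, and neither if $s_j=1$;
* every point is at distance $\Omega(\tau)$ from its boundary.

These properties survive a small perturbation that makes all the points distinct. The ball contains $k-s_j$ points, so $s_j(r_k(q_j)-R_j)\gtrsim\tau$. For $C$ large enough, a $(1\pm\varepsilon)$-approximation of $r_k(q_j)$ determines $s_j$.

This gadget has at most $2k$ points and bounded diameter. Place $\lfloor n/(2k)\rfloor$ independent gadgets far apart, and put any remaining points far from all of them. The encoding of the resulting set determines
$$\lfloor n/(2k)\rfloor\cdot N=\Omega\big(\min\{n,\ (n/k)\,\varepsilon^{-(d+1)/2+\eta}\}\big)$$
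arbitrary bits. ∎

All margins in this construction are $\Omega(\varepsilon)$, so the hard instances need only $O(\log(n/\varepsilon))$ bits per coordinate.
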